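\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\title[Families of flag varieties]{Derived categories of smooth and degenerate families of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\Dd}{\mathrm D}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rind}{Rind}
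\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We begin with a fiberwise criterion for semiorthogonal decompositions over a noetherian base. We use it to decompose the derived category of every smooth family of generalized flag varieties into twisted derived categories of finite \'etale covers of the base. Lastly, we let the fibers degenerate. We construct relative tilting bundles, in all characteristics, on the schemes of isotropic flags of degenerate alternating and quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

Beilinson \cite{Be} and Kapranov \cite{Kap} found complete exceptional collections on projective spaces, on flag varieties of type ${\bf A}_n$ and on quadrics. Samokhin proved that a flat proper family with smooth base and total space has a semiorthogonal decomposition, provided that some globally defined objects restrict to a complete exceptional collection on each fiber (\cite{Sa}, Theorem 3.1). He also obtained such collections on the varieties $\bG/\bB$ of classical type and on ${\rm IGr}_{2,6}$ ({\it loc.cit.}, Theorems 4.1 and 5.1). After much work on isotropic grassmannians (see \cite{KP}, \cite{GN}), Samokhin and van der Kallen \cite{SK} constructed complete exceptional collections on all split schemes $\bG/\bP$ over $\Z$.

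For families of flag varieties the hypothesis of Samokhin's theorem can fail in two ways. First, the global objects need not exist. The strongest result here is due to Ananyevskiy and Samokhin \cite{AS}. They treat the families associated with a torsor under a quasi-split semisimple group over a field, the base being a smooth variety over that field. This leaves out arithmetic and singular bases. It also leaves out families whose geometric monodromy acts on the Dynkin diagram, as happens for even-dimensional quadrics with non-constant discriminant.

Second, the fibers may be singular. Degenerate quadrics were studied by Kuznetsov \cite{Ku}. For grassmannians of isotropic $k$-planes in a complex family of quadrics of rank at least $2k-1$, Shah \cite{Sh} embedded the derived category of the even Clifford algebra. For $k=2$ he obtained a decomposition up to a residual category.

This paper addresses both difficulties. In Section \ref{sec:criterion} we relax the fiberwise conditions of \cite{Sa}. Theorem \ref{th:smooth} then applies to {\it every} smooth family of generalized flag varieties over {\it any} noetherian base. It gives a decomposition into twisted finite \'etale covers, as well as a relative tilting bundle. Theorem \ref{th:degenerate} concerns isotropic flags of any type for an alternating or quadratic form, again over any base. The form may degenerate, and we ask only that the equations of isotropy form a regular sequence. We construct a relative tilting bundle, so the whole derived category is that of a coherent sheaf of algebras on the base. In particular, a singular variety of isotropic flags of the expected dimension is derived equivalent to a finite-dimensional algebra.

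We rely on the theory of $\bB$-modules of Mathieu, Polo and van der Kallen, which was applied to exceptional collections in \cite{SK}. The objects of Lemma \ref{lem:collection} are obtained by the method of \cite{SK}, and orthogonality statements of the same kind are proved in \cite{AS}. Lemma \ref{lem:tilting} is Ringel's construction \cite{Ri}. For degenerate forms the main idea is to change the group. An isotropic $k$-plane in a degenerate space of dimension $n$ determines a {\it non-degenerate} space of dimension $2(n-k)$ with a lagrangian subspace, and we use representations of the stabilizer of that subspace.

The exceptional objects below are complexes. We do not settle whether, in all types, they can be chosen to be vector bundles or to form a strong collection.

\section*{Notation}

Schemes are noetherian and separated, and no ground field is fixed. The functors $\pi_*$, $\pi^*$, $\otimes$ and $\cHom$ are derived. We write $\Perf(X)\subset\Dd^b(X)\subset\Dd_{qc}(X)$ for the perfect, the bounded coherent and the quasi-coherent derived categories. Similar notation is used for right modules over a coherent sheaf of algebras. To generate means to generate as a thick subcategory. Representations of group schemes over $\Z$ are finitely generated, and $M_\lambda$ is the weight space of $M$ of weight $\lambda$.

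\section{Preliminaries}

Let $\pi\colon X\to S$ be a projective morphism. We write ${\sf D}=\langle{\sf A}_1,\dots,{\sf A}_n\rangle$, and speak of a semiorthogonal decomposition, if the thick subcategories ${\sf A}_i$ generate $\sf D$ and $\Hom({\sf A}_i,{\sf A}_j)=0$ for $i>j$. A sheaf of algebras on $S$ is {\it separable} if \'etale locally it is a product of matrix algebras. Equivalently, it is an Azumaya algebra on a finite \'etale cover of $S$.

\begin{definition}
A perfect complex $\Ee$ on $X$ is a {\it relative generator} if $\pi_*\cHom(\Ee,\Ff)\neq0$ for all non-zero $\Ff\in\Dd_{qc}(X)$. A {\it relative tilting bundle} is a vector bundle $\Tt$ which is a relative generator and for which $\pi_*\cHom(\Tt,\Tt)$ is concentrated in degree zero.
\end{definition}

Over an affine base, $\Ee$ is a relative generator if and only if it generates $\Perf(X)$ \cite{Ne}. We recall the relative form of tilting theory (cf. \cite{HV}).

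\begin{lemma}\label{lem:morita}
Let $\Ee$ be perfect, and let $\Aa=\pi_*\cHom(\Ee,\Ee)$ be concentrated in degree zero. Then $\Phi=\pi^*(-)\otimes_{\Aa}\Ee$ is a full embedding $\Dd_{qc}(S,\Aa)\to\Dd_{qc}(X)$ with right adjoint $\Psi=\pi_*\cHom(\Ee,-)$. If $\Ee$ is a relative generator, then $\Phi$ is an equivalence and restricts to an equivalence $\Dd^b(S,\Aa)\simeq\Dd^b(X)$.
\end{lemma}

\begin{proof}
The adjoint pair is defined using a sheaf of dg algebras quasi-isomorphic to $\Aa$. The assertions are local on $S$, so let $S$ be affine. Both functors commute with sums, and the unit is an isomorphism on $\Aa$. Hence it is an isomorphism. If $\Psi$ has zero kernel, so is the counit. In that case $\Psi(\Ff)$ is bounded coherent exactly when all $\pi_*\Ff(i)$ are, since $\Ee$ and the sheaves $\Oo(-i)$ both generate $\Perf(X)$. By Beilinson's resolution on an ambient projective space, this means that $\Ff\in\Dd^b(X)$.
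\end{proof}

Let $\bG$ be a split simply connected semisimple group over $\Z$, with weight lattice $\Lambda$, Weyl group $W$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Put $\rho=\sum\omega_i$. As in \cite{Ja}, the Borel subgroup $\bB$ corresponds to the negative roots. Fix a scalar product invariant under $W$ and under diagram automorphisms. We write
\begin{equation}
\mu\prec\lambda\quad\text{if}\quad|\mu|<|\lambda|,\quad\text{or if}\quad|\mu|=|\lambda|\ \text{ and }\ (\mu,\rho)<(\lambda,\rho).
\end{equation}
On a finite set of weights this says that $|\mu+\varepsilon\rho|<|\lambda+\varepsilon\rho|$ for small $\varepsilon>0$. The Steinberg weights \cite{St} are
$$
e_v=v^{-1}\sum_{i\colon v^{-1}\alpha_i<0}\omega_i,\qquad v\in W.
$$

The dominant conjugate of a weight $\lambda$ defines a very ample line bundle on a partial flag scheme. There is a unique torus fixed point at which its fiber has weight $\lambda$. Let $C_\lambda$ be the Bruhat cell through this point. Denote by $P(\lambda)$ the $\bB$-module of sections of the line bundle over $\overline C_\lambda$, and by $Q(\lambda)$ the submodule of sections vanishing on the boundary $\partial C_\lambda$.

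These modules are $\Z$-free. Their weights lie in $\conv(W\lambda)$ and are congruent to $\lambda$ modulo roots, and $\lambda$ has multiplicity one. The only weight of $Q(\lambda)$ in $W\lambda$ is $\lambda$. The Demazure module $P(-\lambda)^*$ is generated by its weight space of weight $\lambda$. For the first two parts of the next theorem see \cite{vdK1}, \cite{Ma}, \cite{vdK2}, and \cite{SK} for the versions over $\Z$. The third part is the triangularity theorem of \cite{SK}.

\begin{theorem}\label{th:known}
\begin{enumerate}
\item $\RHom_{\bB}(P(-\lambda)^*,Q(\mu))$ is zero for $\lambda\ne\mu$. For $\lambda=\mu$ it is $\Z$, generated by a map which is bijective in weight $\lambda$.
\item Over a field $\bk$ one has ${\rm H}^{>0}(\bB,P(\lambda)\otimes Q(\mu)\otimes\bk_\nu\otimes V)=0$ whenever $\nu$ is dominant and the $\bG$-module $V$ has a good filtration.
\item $\Rind_{\bB}^{\bG}(P(-e_v)\otimes Q(e_w))$ is zero unless $w\le v$ in the Bruhat order. For $v=w$ it is $\Z$.
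\end{enumerate}
\end{theorem}

Let $\bP\supset\bB$ be a parabolic subgroup with Levi subgroup $\bL$, and put $X_0=\bG/\bP$. We use the same letter for a $\bP$-module and for its sheaf on $X_0$. Let $\Lambda_{\bP}$ be the set of $\bL$-dominant weights. One has $e_v\in\Lambda_{\bP}$ exactly when $v$ belongs to the set $W^{\bP}$ of minimal representatives of $W/W_{\bP}$. For $\lambda\in\Lambda_{\bP}$ let $\Delta_{\bL}(\lambda)$ be the Weyl module of $\bL$, regarded as a $\bP$-module, and put
$$
\Delta(\lambda)=P(-\lambda)^*,\qquad\nabla(\lambda)=\Rind_{\bB}^{\bP}Q(\lambda).
$$
The first is a $\bP$-module because $\overline C_{-\lambda}$ is $\bP$-stable. The functor $\Rind_{\bB}^{\bP}$ takes the module of sections over a union $Z$ of Schubert varieties to the module of sections over $\bP Z$, and the restriction maps between such modules are onto \cite{vdK1}. Hence $\nabla(\lambda)$ is a $\Z$-free module, consisting of the sections over $\bP\overline C_\lambda$ which vanish on $\bP\,\partial C_\lambda$. Its weights lie in the convex hull of the $W_{\bP}$-conjugates of the weights of $Q(\lambda)$. By adjunction and Theorem \ref{th:known} we have the following properties.

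\begin{itemize}
\item[(a)] In $\Delta(\lambda)$ and $\nabla(\lambda)$ the weight $\lambda$ has multiplicity one, and all other weights are $\prec\lambda$.
\item[(b)] $\RHom_{\bP}(\Delta(\lambda),\nabla(\mu))$ is zero for $\lambda\neq\mu$. For $\lambda=\mu$ it is $\Z$, generated by a map which is bijective in weight $\lambda$.
\item[(c)] Over a field, $\Ext^{>0}_{\bP}(\Delta(\lambda),\nabla(\mu)\otimes\bk_\nu\otimes V)=0$ for a dominant character $\nu$ of $\bP$ and a $\bG$-module $V$ with a good filtration.
\item[(d)] For $v,w\in W^{\bP}$ the complex $\RHom_{X_0}(\Delta(e_v),\nabla(e_w))$ is zero unless $w\le v$, and is $\Z$ for $v=w$.
\end{itemize}

\section{A fiberwise criterion}\label{sec:criterion}

In the following variant of Theorem 3.1 of \cite{Sa} the objects need not be exceptional, and nothing is assumed smooth.

\begin{theorem}\label{th:criterion}
Let $\pi\colon X\to S$ be flat and projective, and let $\Ee_1,\dots,\Ee_n\in\Perf(X)$. Suppose that for each geometric point $s$ of $S$ the restrictions $\Ee_i^s$ to $X_s$ satisfy:
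\begin{itemize}
\item[(i)] $\RHom(\Ee_i^s,\Ee_j^s)=0$ for $i>j$;
\item[(ii)] $\RHom(\Ee_i^s,\Ee_i^s)$ is concentrated in degree zero;
\item[(iii)] $\Ee_1^s,\dots,\Ee_n^s$ generate $\Perf(X_s)$.
\end{itemize}
Then $\Aa_i=\pi_*\cHom(\Ee_i,\Ee_i)$ are locally free sheaves of algebras, $\bigoplus\Ee_i$ is a relative generator, and there is an $S$-linear decomposition
$$
\Perf(X)=\langle\Perf(S,\Aa_1),\dots,\Perf(S,\Aa_n)\rangle.
$$
If the algebras $\Aa_i$ are separable, the same holds with $\Dd^b$ in place of $\Perf$.
\end{theorem}

\begin{proof}
The complexes $\pi_*\cHom(\Ee_i,\Ee_j)$ are perfect and commute with base change. By (i) and (ii) they vanish for $i>j$ and are vector bundles for $i=j$.

Suppose that $\pi_*\cHom(\Ee_i,\Ff)=0$ for all $i$. By base change and (iii), the restriction of $\Ff$ to each geometric fiber is zero. So all derived fibers of the complexes $\pi_*\Ff(m)$ vanish. As $S$ is noetherian, these complexes vanish, and $\Ff=0$. Thus $\bigoplus\Ee_i$ is a relative generator.

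Lemma \ref{lem:morita} now gives a semiorthogonal decomposition of $\Dd_{qc}(X)$ into the categories $\Dd_{qc}(S,\Aa_i)$. Locally on $S$ a perfect complex lies in the subcategory generated by the $\Ee_i$. Hence its $i$-th component lies locally in the subcategory generated by $\Ee_i$, and comes from $\Perf(S,\Aa_i)$.

If $\Aa_i$ is separable, then $\Phi_i(M)$ is locally a direct summand of $\pi^*M\otimes\Ee_i$. So $\Phi_i$ and $\Psi_i$ both preserve bounded coherent complexes. The projections onto the components are built from these functors by taking cones, and preserve such complexes too.
\end{proof}

\section{Smooth families of flag varieties}

By a generalized flag variety we mean the quotient of a semisimple group by a reduced parabolic subgroup.

\begin{theorem}\label{th:smooth}
Let $S$ be a connected scheme, and let $\pi\colon X\to S$ be a smooth projective morphism whose geometric fibers are generalized flag varieties.
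\begin{enumerate}
\item There are finite \'etale covers $S_i\to S$, Azumaya algebras $\Aa_i$ on $S_i$, and an $S$-linear semiorthogonal decomposition
$$
\Dd^b(X)=\langle\Dd^b(S_1,\Aa_1),\dots,\Dd^b(S_n,\Aa_n)\rangle.
$$
The same holds for perfect complexes. The degrees of the covers add up to the number of Schubert cells in a fiber.
\item There is a relative tilting bundle $\Tt$ on $X$ such that $\pi_*(\Tt^*\otimes\Tt\otimes\omega_{X/S}^{-m})$ is concentrated in degree zero for all $m\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first work in the bounded derived category $\sf D$ of $\bP$-modules over $\Z$. Call a finite $W_{\bP}$-stable set $\Omega\subset\Lambda$ {\it saturated} if it contains all weights of $\Delta_{\bL}(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$ for each $\lambda\in\Omega\cap\Lambda_{\bP}$. Let ${\sf D}_{\prec\lambda}$ be generated by the modules $\Delta_{\bL}(\mu)$ with $\mu\prec\lambda$.

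\begin{lemma}\label{lem:leading}
Let $\lambda\in\Lambda_{\bP}$, and let $M$ be a $\bP$-module whose weights other than $\lambda$ are $\prec\lambda$. Then $M\simeq\Delta_{\bL}(\lambda)\otimes M_\lambda$ modulo ${\sf D}_{\prec\lambda}$. If the weights of $M$ lie in a saturated set $\Omega$, only the generators $\Delta_{\bL}(\mu)$ with $\mu\in\Omega$ are needed.
\end{lemma}

\begin{proof}
A cocharacter defining $\bP$ filters $M$ with quotients inflated from $\bL$, so we may assume that $M$ is an $\bL$-module. A $\prec$-maximal weight $\mu$ of an $\bL$-module $M'$ is $\bL$-dominant. Moreover, $\mu+j\alpha$ is not a weight of $M'$ for $j>0$ and a positive root $\alpha$ of $\bL$. So there is a map $\Delta_{\bL}(\mu)\otimes M'_\mu\to M'$ which is bijective in weight $\mu$. The weights of its kernel are $\prec\mu$, and those of its cokernel are weights of $M'$ other than $\mu$. Apply this to $M$, and then inductively to the kernels and cokernels.
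\end{proof}

Call a subcategory of $\sf D$ {\it $\bG$-linear} if it is stable under tensoring with $\bG$-modules. Put $\Delta_v=\Delta(e_v)$ and $\nabla_v=\nabla(e_v)$. The next lemma is the categorical form of Steinberg's theorem (cf. \cite{SK}).

\begin{lemma}\label{lem:steinberg}
Choose $M_v\in\{\Delta_v,\nabla_v\}$ for each $v\in W^{\bP}$. Then ${\sf D}_{\prec\lambda}$ is contained in the $\bG$-linear subcategory generated by the $M_v$ with $e_v\prec\lambda$. In particular, the $M_v$ generate $\sf D$ as a $\bG$-linear category.
\end{lemma}

\begin{proof}
We show by induction along $\prec$ that $\Delta_{\bL}(\mu)$ is $\bG$-linearly generated by the $M_v$ with $e_v\prec\mu$ or $e_v=\mu$. If $\mu$ is a Steinberg weight, this follows from (a) and Lemma \ref{lem:leading}.

Otherwise, take $\varepsilon>0$ small, and let $w^{-1}(\mu+\varepsilon\rho)$ be dominant. Its coordinates in the basis $\omega_i$ are positive and non-integral. If they were all less than $1$, we would have $\mu=e_{w^{-1}}$. So the $i$-th coordinate exceeds $1$ for some $i$. Put $\sigma=\mu-w\omega_i$. Then $\sigma+\varepsilon\rho$ and $\mu+\varepsilon\rho$ lie in the same open chamber. It follows that $\sigma\in\Lambda_{\bP}$ and $\sigma\prec\mu$.

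Let $V$ be the Weyl module of $\bG$ with highest weight $\omega_i$. Let $\nu$ be a weight of $V$, and $\eta$ a weight of $\Delta_{\bL}(\sigma)$. Since $\sigma$ and $\rho$ are $\bL$-dominant, $\eta+\varepsilon\rho$ lies in $\conv W_{\bP}(\sigma+\varepsilon\rho)$. Hence
$$
\eta+\varepsilon\rho+\nu\in\conv W(\sigma+\varepsilon\rho)+\conv W\omega_i=\conv W(\mu+\varepsilon\rho).
$$
Thus $\eta+\nu\prec\mu$ unless this point is a vertex $u(\mu+\varepsilon\rho)$. A vertex of a sum of polytopes decomposes uniquely, so in that case $\eta+\varepsilon\rho=u(\sigma+\varepsilon\rho)$ and $\nu=uw\omega_i$. As $\varepsilon$ is small, $u=1$. Lemma \ref{lem:leading} therefore gives $\Delta_{\bL}(\mu)\simeq V\otimes\Delta_{\bL}(\sigma)$ modulo ${\sf D}_{\prec\mu}$, which completes the induction.
\end{proof}

Let $\Gamma$ be the group of diagram automorphisms preserving $\bP$, acting on $\bG$ through a pinning. It permutes the modules $\Delta(\lambda)$, and likewise the $\nabla(\lambda)$. It preserves the length function $\ell$ and the numbers $|\lambda|$ and $(\lambda,\rho)$.

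\begin{lemma}\label{lem:collection}
There are objects $E_v\in{\sf D}$, $v\in W^{\bP}$, which generate $\sf D$ as a $\bG$-linear category and are permuted by $\Gamma$ according to its action on $W^{\bP}$. One has $\RHom_{X_0}(E_v,E_v)=\Z$. For $v\ne w$ one has $\RHom_{X_0}(E_v,E_w)=0$, unless $\ell(v)>\ell(w)$, or $\ell(v)=\ell(w)$ and $e_v\prec e_w$.
\end{lemma}

\begin{proof}
Let ${\sf P}_l$ be $\bG$-linearly generated by the $\Delta_u$ with $\ell(u)<l$, and ${\sf Q}_l$ by the $\nabla_u$ with $\ell(u)\ge l$. By (d) and Lemma \ref{lem:steinberg} we have ${\sf D}=\langle{\sf Q}_l,{\sf P}_l\rangle$. This decomposition is $\Gamma$-stable. Define $E_v$ to be the component of $\Delta_v$ in ${\sf Q}_{\ell(v)}$. The assertions on generation and on $\Gamma$ follow, and
\begin{equation}\label{eq:left}
{\rm Cone}(\Delta_v\to E_v)\in{\sf P}_{\ell(v)}.
\end{equation}

By (a), (b) and Lemma \ref{lem:leading}, the cone of $\Delta_v\to\nabla_v$ lies in ${\sf D}_{\prec e_v}$. Apply Lemma \ref{lem:steinberg} with $M_u=\Delta_u$ for $\ell(u)<\ell(v)$ and $M_u=\nabla_u$ otherwise, and project to ${\sf Q}_{\ell(v)}$. We obtain a map $E_v\to\nabla_v$ whose cone is $\bG$-linearly generated by
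\begin{equation}\label{eq:right}
\{\nabla_u\colon\ \ell(u)\ge\ell(v),\ e_u\prec e_v\}.
\end{equation}

Let $\ell(v)\le\ell(w)$. By \eqref{eq:left} and (d) we have $\RHom_{X_0}(E_v,E_w)=\RHom_{X_0}(\Delta_v,E_w)$. Among the $\nabla_u$ with $\ell(u)\ge\ell(w)$, only $\nabla_v$ can pair non-trivially with $\Delta_v$. Now \eqref{eq:right}, applied to $w$, gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:tilting}
Let $\Omega$ be saturated. There is a $\bP$-module $T_\Omega$ which has a filtration by modules $\Delta(\lambda)$ and a filtration by modules $\nabla(\lambda)$, with $\lambda\in\Omega$, and which generates all $\bP$-modules with weights in $\Omega$.
\end{lemma}

\begin{proof}
Enumerate $\Omega\cap\Lambda_{\bP}$ as $\lambda_1,\dots,\lambda_r$, compatibly with $\prec$. By Lemma \ref{lem:leading}, each of the families $\Delta_{\bL}(\lambda_i)$, $\Delta(\lambda_i)$ and $\nabla(\lambda_i)$, with $i\le j$, generates the same subcategory ${\sf D}_j$. The category ${\sf D}_r$ contains all modules with weights in $\Omega$. Evaluation on the generator gives
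\begin{equation}\label{eq:weight}
\RHom_{\bP}(\Delta(\lambda_j),M)=M_{\lambda_j}\qquad\text{for }M\in{\sf D}_j,
\end{equation}
since by (a) and (b) this holds for $M=\nabla(\lambda_i)$, $i\le j$. Also $\RHom_{\bP}({\sf D}_{j-1},\nabla(\lambda_j))=0$. Hence each $M\in{\sf D}_j$ fits into a triangle
\begin{equation}\label{eq:triangle}
M^-\longrightarrow M\longrightarrow\nabla(\lambda_j)\otimes\RHom_{\bP}(\Delta(\lambda_j),M),\qquad M^-\in{\sf D}_{j-1}.
\end{equation}

Fix $i$. For $j=i,i-1,\dots,1$ we construct a module $T_j$ such that $\RHom_{\bP}(\Delta(\lambda_l),T_j)$ is a free group in degree zero for all $l\ge j$. It will be filtered by one copy of $\Delta(\lambda_i)$ and by modules $\Delta(\lambda_l)$ with $l<i$. Start with $T_i=\Delta(\lambda_i)$.

Suppose that $M=T_{j+1}$ is given. Repeated use of \eqref{eq:triangle} and (b) yields a triangle $M'\to M\to M''$, where $M'\in{\sf D}_j$ and $M''$ is a module filtered by the $\nabla(\lambda_l)$ with $l>j$. By (b) and \eqref{eq:weight},
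$$
\RHom_{\bP}(\Delta(\lambda_j),M)=M'_{\lambda_j}=[\,M_{\lambda_j}\to M''_{\lambda_j}\,].
$$
This is a complex of free groups in degrees $0$ and $1$. The inclusion of its term of degree one defines an extension
$$
0\longrightarrow M\longrightarrow T_j\longrightarrow\Delta(\lambda_j)\otimes M''_{\lambda_j}\longrightarrow0
$$
with $\RHom_{\bP}(\Delta(\lambda_j),T_j)=M_{\lambda_j}$. The corresponding groups for $l>j$ do not change, by \eqref{eq:weight}.

By \eqref{eq:triangle}, the last module $T_1$ is also filtered by the $\nabla(\lambda_l)$. Let $T_\Omega$ be the sum of these modules over $i$. It generates ${\sf D}_r$.
\end{proof}

We return to the family $\pi$. By Demazure's theorem on automorphisms and rigidity of flag schemes \cite{De}, the pair $(\bG,\bP)$ can be chosen so that $X$ is \'etale locally isomorphic to $X_0\times S$ and ${\rm Aut}(X_0)=\bG_{ad}\rtimes\Gamma$. Thus $X$ is the quotient of the scheme ${\rm Isom}_S(X_0\times S,X)$ by the free action of $\bP_{ad}\rtimes\Gamma$, where $\bP_{ad}$ is the image of $\bP$ in $\bG_{ad}$.

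Let $M$ be a bounded complex of $\Z$-free $\bP$-modules with weights in the root lattice. Induce it from $\bP_{ad}$ to $\bP_{ad}\rtimes\Gamma$ and take associated bundles. This gives a complex of vector bundles $M^X$ on $X$. \'Etale locally on $S$, it is the pull-back of $\bigoplus_{\gamma\in\Gamma}\gamma^*M$ from $X_0$.

To prove (1), order the $\Gamma$-orbits $O_1,\dots,O_n$ in $W^{\bP}$ by decreasing length, and for equal length compatibly with $\prec$. Pick $v_i\in O_i$. The object $E_{v_i}$ is indecomposable, so its weights lie in a single coset of the root lattice. Choose a Weyl module $V_i$ of $\bG$ with weights in the opposite coset. Represent $V_i\otimes E_{v_i}$ by a bounded complex of $\Z$-free $\bP_{ad}$-modules, and put $\Ee_i=(V_i\otimes E_{v_i})^X$.

\'Etale locally, $\Ee_i$ is a sum of the $E_v$, $v\in O_i$, with positive multiplicities. By Lemma \ref{lem:collection} these objects are exceptional and mutually orthogonal. So $\pi_*\cHom(\Ee_i,\Ee_i)$ is a separable algebra whose center has rank $|O_i|$. The same lemma gives conditions (i) and (ii) of Theorem \ref{th:criterion}. Condition (iii) holds because on each fiber the $E_v$ generate all powers of an ample line bundle. This proves (1).

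To prove (2), let $\Omega$ be the intersection of the root lattice with a ball centered at zero. This set is saturated. Take the ball so large that it contains the weights of $\omega_{X_0}^{-j}$ for $0\le j\le d$, where $d$ is the relative dimension. These line bundles generate the derived category of each fiber \cite{Or}. Put $\Tt=T_\Omega^X$. Over a field one has ${\rm H}^\bullet(X_0,M)={\rm H}^\bullet(\bP,M\otimes\bk[\bG])$, and $\bk[\bG]$ has a good filtration \cite{Ja}. By (c), the bundles $\Tt^*\otimes\Tt\otimes\omega_{X/S}^{-m}$ have no higher cohomology on the fibers. Base change and Theorem \ref{th:criterion} finish the proof.
\end{proof}

The scheme ${\rm Spec}\,\Z$ is simply connected and has trivial Brauer group. Hence part (1) has the following consequence, which also covers schemes without real points.

\begin{corollary}
Every smooth projective scheme over $\Z$ whose geometric fibers are generalized flag varieties has a complete exceptional collection over $\Z$.
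\end{corollary}

Part (2) and an argument of Ballard and Favero \cite{BF} give a case of Orlov's dimension conjecture \cite{Or}.

\begin{corollary}
Let $X$ be a twisted form of a generalized flag variety over a field. Then the Rouquier dimension of $\Dd^b(X)$ equals $d=\dim X$.
\end{corollary}

\begin{proof}
Let $A={\rm End}(\Tt)$. The tilting bundle $\Tt\boxtimes\Tt^*$ identifies the structure sheaf of the diagonal with the bimodule $A$, which is therefore perfect. By duality,
$$
\Ext^i_{A\otimes A^{op}}(A,A\otimes A^{op})={\rm H}^{i-d}(X,\Tt\otimes\Tt^*\otimes\omega_X^{-1})=0\qquad\text{for }i>d.
$$
So this bimodule has projective dimension at most $d$. The dimension of $\Dd^b(X)$ is bounded above by this projective dimension, and below by $d$ (\cite{Ro}, Section 7).
\end{proof}

\section{Isotropic flags of degenerate forms}

Let $\Ee$ be a vector bundle of rank $n$ on $S$, and let $\Ll$ be a line bundle. Let $\varphi$ be an alternating or a quadratic form on $\Ee$ with values in $\Ll$. Fix $0<k<n$, and let $0\to\Uu\to\Ee\to\Qq\to0$ be the tautological sequence on $\Gr_S(k,\Ee)$. The scheme ${\rm IGr}(k,\varphi)$ of isotropic $k$-planes is the zero locus of the section $\varphi|_{\Uu}$ of $\wedge^2\Uu^*\otimes\Ll$, respectively of ${\sf S}^2(\Uu^*)\otimes\Ll$.

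We assume that this section is regular. This holds whenever all fibers of ${\rm IGr}(k,\varphi)$ have the expected dimension, and then the family is flat. It also holds whenever $S$ is Cohen--Macaulay and the zero locus has the expected codimension.

\begin{theorem}\label{th:degenerate}
Suppose that $\varphi|_{\Uu}$ is regular. Let $0<k_1<\dots<k_r=k$, and let $\pi\colon X\to S$ be the scheme of isotropic flags of type $(k_1,\dots,k_r)$. Then $X$ has a relative tilting bundle $\Tt$. In particular,
$$
\Dd^b(X)\simeq\Dd^b(S,\Aa),\qquad\Aa=\pi_*\cHom(\Tt,\Tt).
$$
If $\pi$ is flat, the coherent algebra $\Aa$ is locally free.
\end{theorem}

\begin{proof}
Consider first $X={\rm IGr}(k,\varphi)$, and put $b=n-k$. In the quadratic case $\varphi(-,-)$ will denote the polar form. Equip the bundle $\Ee\oplus(\Qq^*\otimes\Ll)$ on $X$ with the form
$$
\big((e,f),(e',f')\big)\mapsto\varphi(e,e')+f(e')-f'(e),\qquad\text{respectively}\qquad(e,f)\mapsto\varphi(e)+f(e).
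$$
Since $\Uu$ is isotropic, $u\mapsto(u,-\varphi(u,-))$ embeds $\Uu$ into this bundle, and the form descends to
\begin{equation}
\Ww=\big(\Ee\oplus(\Qq^*\otimes\Ll)\big)/\Uu.
\end{equation}
The bundle $\Ww$ has rank $2b$. Its subbundle $\Qq^*\otimes\Ll$ is isotropic and pairs perfectly with the quotient $\Qq$. So the form on $\Ww$ is non-degenerate, whatever the rank of $\varphi$.

Let $H=Q^*\oplus Q$ be the hyperbolic space of rank $2b$ over $\Z$. Let $\bP'=\bN\rtimes\GL(Q)$ be the group of its isometries preserving $Q^*$, where $\bN$ is the unipotent radical. Locally $\Ww$ is isomorphic to $H\otimes\Oo_X$, compatibly with the forms and the lagrangians. It thus defines a torsor on $X$ under $\bP'\rtimes\mathbb G_m$, where $\mathbb G_m$ scales $Q^*$. A trivialization of $\Ll$ reduces this torsor to $\bP'$.

Take $\bG={\bf Sp}_{2b}$, respectively ${\bf Spin}_{2b}$, and let $\bP\subset\bG$ be the preimage of $\bP'$. We use the standard coordinates, in which $Q$ has weights $\epsilon_1,\dots,\epsilon_b$ and the roots of $\bN$ have the form $-\epsilon_i-\epsilon_j$. In the quadratic case we assume for the moment that $b\ge2$. Put $m=\lceil k/2\rceil$ in the alternating case and $m=k/2$ in the quadratic case.

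\begin{lemma}\label{lem:cube}
The set $\Omega=\{-m,-m+1,\dots,k-m\}^b$ is saturated.
\end{lemma}

\begin{proof}
Let $\lambda\in\Omega\cap\Lambda_{\bP}$. The weights in question lie in $\conv(W\lambda)\subset[-m,m]^b$ and are congruent to $\lambda$ modulo roots. This suffices when $m=k/2$.

There remains the alternating case with $k$ odd, where $k-m=m-1$. We must show that no coordinate of these weights equals $m$. This is clear for $\Delta_{\bL}(\lambda)$. It follows for $\Delta(\lambda)$, because this module is generated by its weight $\lambda$ and the roots of $\bN$ have non-positive coordinates. For $\nabla(\lambda)$ it is enough to treat $Q(\lambda)$, and we may work over $\mathbb C$.

Suppose that $s\in Q(\lambda)$ is a non-zero section whose weight has $j$-th coordinate $m$. Let $\xi$ be the $j$-th coordinate cocharacter. The open set $\{s\neq0\}\subset\overline C_\lambda$ is affine and is contained in $C_\lambda$. Its coordinate ring is generated by the ratios $s'/s$ with $s'\in P(\lambda)$, so all its $\xi$-weights are non-positive. Hence this open set contains a $\xi$-fixed point. At that point $\xi$ acts on the fiber of the line bundle with weight $m$. But $C_\lambda$ is an affine space with a linear torus action, so its $\xi$-fixed locus is connected. Therefore the $j$-th coordinate of $\lambda$ is $m$, a contradiction.
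\end{proof}

Let $T$ be the twist of the module $T_\Omega$ of Lemma \ref{lem:tilting} by the character $(m,\dots,m)$ of $\bP$. Its weights lie in $\{0,\dots,k\}^b$, so it is a $\bP'$-module. In the quadratic case with $b=1$ the group $\bP'$ is a torus, and we take $T=\bigoplus_{i=0}^kQ^{\otimes i}$. Extend $T$ to $\bP'\rtimes\mathbb G_m$ by letting $\mathbb G_m$ act on $T_\chi$ with weight $-\lfloor\frac12\sum\chi_i\rfloor$. This is possible because each root of $\bN$ lowers $\sum\chi_i$ by $2$. Let $\Tt$ be the associated bundle on $X$. To check that it is relative tilting, we may assume that $S$ is affine, that $\Ee=V\otimes\Oo_S$ with $V=\Z^n$, and that $\Ll=\Oo_S$.

By Lemma \ref{lem:tilting}, $\Tt$ generates all the bundles $\wedge^{a_1}\Qq\otimes\dots\otimes\wedge^{a_k}\Qq$. Their sum is a tilting bundle on the grassmannian over every field \cite{BLV}. By Theorem \ref{th:criterion} it is a relative generator on $\Gr_S(k,\Ee)$, and hence on any closed subscheme. So $\Tt$ is a relative generator.

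To prove the vanishing of higher cohomology we pass to the universal family. Let $\mathbb S$ be the affine space of all forms on $V$, and let $\mathbb X\subset\Gr(k,V)\times\mathbb S$ be the scheme of isotropic planes. It is a vector bundle over $\Gr(k,V)$, and the Koszul complex resolves its structure sheaf. By the regularity assumption, the pull-back of this complex along $\varphi\colon S\to\mathbb S$ resolves $\Oo_X$. Thus the fiber product $X=\mathbb X\times_{\mathbb S}S$ is Tor-independent, and $\pi_*(\Tt^*\otimes\Tt)$ is the derived pull-back of the corresponding complex on $\mathbb S$. Derived pull-back is right exact. It is therefore enough to prove that
\begin{equation}\label{eq:universal}
{\rm H}^{>0}(\mathbb X,\Tt^*\otimes\Tt)=0.
\end{equation}
The highest non-zero direct image is coherent and commutes with base change, so \eqref{eq:universal} can be checked over algebraically closed fields $\bk$.

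Put $Y=\Hom(V,H)$ and $Z=\Hom(V,Q)$. Let $Z^\circ\subset Z$ be the set of surjections, and $Y^\circ\subset Y$ its preimage. A point $y\in Y^\circ$ gives a form on $V$ by pull-back, an isotropic plane $\ker(V\to Q)$, and an isometry of the corresponding fiber of $\Ww$ with $H$ respecting the lagrangians. Conversely, these data determine $y$. So $Y^\circ\to\mathbb X$ is the $\bP'$-torsor constructed above. The following lemma is a window argument, in the spirit of \cite{DS}.

\begin{lemma}\label{lem:window}
Let $M$ be a finite-dimensional $\bP'$-module such that all coordinates of its weights are at least $-k$. Then restriction to $Y^\circ$ gives an isomorphism
$$
{\rm H}^\bullet(\bP',M\otimes\bk[Y])\simeq{\rm H}^\bullet(\mathbb X,M).
$$
\end{lemma}

\begin{proof}
The projection $Y\to Z$ is affine and $\bN$-invariant. Compute the cohomology of $\bN$ by the Hochschild complex. We get a complex of $\GL(Q)$-equivariant sheaves on $Z$ with terms
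$$
M\otimes\bk[\Hom(V,Q^*)]\otimes\bk[\bN]^{\otimes j}\otimes\Oo_Z,\qquad j\ge0.
$$
The two sides of the lemma are its equivariant hypercohomology on $Z$ and on $Z^\circ$. The weights of $\bk[\Hom(V,Q^*)]$ and of $\bk[\bN]$ have non-negative coordinates. So it suffices to prove that
$$
{\rm H}^\bullet(\GL(Q),M'\otimes\bk[Z])\longrightarrow{\rm H}^\bullet(\Gr(k,V),M')
$$
is bijective for each $\GL(Q)$-module $M'$ whose weights have coordinates at least $-k$. By induction on the dominance order, we may take $M'$ to be the dual Weyl module with highest weight $\chi_1\ge\dots\ge\chi_b\ge-k$.

In degree zero the map is bijective, since $Z\setminus Z^\circ$ has codimension $k+1\ge2$. The left side has no higher cohomology, since $\bk[Z]$ has a good filtration. The right side is the cohomology of the line bundle of weight $\chi$ on the variety of flags of quotients of $V$ of ranks $1,\dots,b$. If $\chi_b\ge0$, its higher cohomology vanishes by Kempf's theorem. If $-k\le\chi_b<0$, all its cohomology vanishes. Indeed, forgetting the quotient of rank $b$ is a $\mathbb P^k$-bundle, and the line bundle has degree $\chi_b$ on its fibers.
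\end{proof}

The lemma applies to $M=T^*\otimes T$. If $\bP'$ is a torus, \eqref{eq:universal} follows at once. Otherwise, observe that the $\bG$-module $\bk[H]$ has a good filtration in every characteristic. For ${\bf Sp}_{2b}$ its graded pieces are the dual Weyl modules ${\rm H}^0(\mathbb P(H),\Oo(j))$. For ${\bf Spin}_{2b}$, filter the graded pieces by the powers of the quadratic form. The quotients are the spaces of sections of $\Oo(j)$ on the smooth quadric, which are again dual Weyl modules. By Mathieu's theorem on tensor products \cite{Ma}, the module $\bk[Y]=\bk[H]^{\otimes n}$ has a good filtration. The kernel of $\bP\to\bP'$ is diagonalizable, so by (c)
$$
{\rm H}^{>0}(\bP',T^*\otimes T\otimes\bk[Y])=\Ext^{>0}_{\bP}(T_\Omega,T_\Omega\otimes\bk[Y])=0.
$$
This proves \eqref{eq:universal}. Hence $\Tt$ is a relative tilting bundle on ${\rm IGr}(k,\varphi)$.

A scheme of isotropic flags is a tower of Grassmann bundles over ${\rm IGr}(k,\varphi)$, and we climb this tower by the usual twisting argument. Suppose that $X'$ is projective over $S$ and has a relative tilting bundle $\Tt'$. Let $p\colon\Gr(c,\Ff)\to X'$ be a Grassmann bundle, where $0<c<{\rm rk}\,\Ff$, with tautological quotient $\Qq'$. Put
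$$
K_e=\bigoplus_{a_1+\dots+a_c=e}\wedge^{a_1}\Qq'\otimes\dots\otimes\wedge^{a_c}\Qq'.
$$
By \cite{BLV} and Theorem \ref{th:criterion}, the bundle $\bigoplus K_e$ is tilting relative to $X'$. On a grassmannian, the homomorphisms $K_e\to K_{e'}$ are polynomial covariants on a space of matrices, by the codimension argument used in Lemma \ref{lem:window}. So $p_*\cHom(K_e,K_{e'})$ is obtained by applying to $\Ff$ a polynomial representation of degree $e'-e$. It is zero for $e'<e$ and is a trivial bundle for $e'=e$.

Let $\Oo(1)$ be ample on $X'$ relative to $S$. For $N\gg0$ the bundle
$$
\bigoplus_eK_e\otimes p^*\big(\Tt'\otimes\Oo(Ne)\big)
$$
is then tilting relative to $S$. Indeed, it is a relative generator. The terms of its endomorphism bundle with $e'\le e$ have no higher direct images by what was just said, and those with $e'>e$ have none by Serre vanishing.

The equivalence of categories follows from Lemma \ref{lem:morita}. If $\pi$ is flat, then $\Aa$ is perfect and its derived fibers are the cohomology of vector bundles. So they have no components of negative degree, and the sheaf $\Aa$ is locally free.
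\end{proof}

\begin{remark}
A singular projective variety over an algebraically closed field has no complete exceptional collection of perfect complexes. The tilting bundle of Theorem \ref{th:degenerate} therefore cannot be replaced by a collection satisfying the conditions of \cite{Sa}, Theorem 3.1. The passage from $\Ee$ to $\Ww$ is special to the classical groups, and we do not know an analogue for degenerations of flag varieties of exceptional type.
\end{remark}

\end{document}
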